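\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\ess}{{\mathrm{ess}}}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
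\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Where the Nevai Condition Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be the set where the a.c.\ weight of a compactly supported measure is positive. We prove that Nevai's condition holds at every $x$ with $\int_\Sigma\abs{t-x}^{-1}\,dt=\infty$, uniformly on compact sets of such points, and that this criterion is optimal for every $\Sigma$. We determine the compact sets of positive Lebesgue measure whose Nevai class obeys the condition uniformly on the spectrum. We also construct a regular measure on $[-2,2]$ for which the condition fails at every point. This disproves a conjecture of Breuer, Last, and Simon.
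\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the size of an orthonormal polynomial compared with all of its predecessors. Let $d\rho=w\,dx+d\rho_{\mathrm s}$ be a finite measure on $\bbR$ with compact, infinite support and singular part $\rho_{\mathrm s}$. Write $P_n$ and $p_n$ for its monic orthogonal and orthonormal polynomials, and $J$ for the Jacobi matrix formed from the coefficients in
\begin{equation}\label{1.1}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x).
\end{equation}
Thus $\sigma(J)=\supp\rho$, and $\sigma_\ess(J)$ is the set of its limit points. We put $\Sigma_\ac=\{x\mid w(x)>0\}$, a set determined up to Lebesgue measure zero. The measure is \emph{regular} if $(a_1\cdots a_n)^{1/n}$ tends to the logarithmic capacity $\ca(\sigma_\ess(J))$.

The Christoffel--Darboux (CD) kernel $K_n(x,t)=\sum_{j=0}^np_j(x)p_j(t)$ gives rise to the probability measures
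\begin{equation}\label{1.2}
d\eta_n^{(x)}(t)=\frac{K_n(x,t)^2}{K_n(x,x)}\,d\rho(t).
\end{equation}

\begin{definition}
The \emph{Nevai condition} holds at $x$ if $\int f\,d\eta_n^{(x)}\to f(x)$ for each continuous $f$. It holds \emph{uniformly} on a compact set if, for each $f$, the convergence is uniform there.
\end{definition}

The condition follows from $D_n(x)\to0$, where
\begin{equation}\label{1.3}
D_n(x)=D_n(x;\rho)=\frac{p_n(x)^2}{\sum_{j=0}^np_j(x)^2},
\end{equation}
and the two are equivalent \cite[Thm.~1.2]{BLS} when
\begin{equation}\label{A}
\inf_n a_n>0.
\end{equation}

Nevai \cite{Nev} proved that the condition holds on $[-2,2]$ if $a_n\to1$ and $b_n\to0$, and Nevai--Totik--Zhang \cite{NTZ} obtained uniformity up to the endpoints. To describe the extension to other sets, let $\fre$ be compact with Lebesgue measure $\abs{\fre}>0$. We say that $\rho$ is in the \emph{Nevai class for $\fre$} if \eqref{A} holds, $\sigma_\ess(J)=\fre$, and all right limits of $J$ are reflectionless on $\fre$. These notions are recalled in Section~\ref{s2}. For a \emph{finite gap set}, that is, a finite union of nondegenerate compact intervals, this is the usual requirement that $J$ approach the isospectral torus. The main theorem of Breuer--Last--Simon is

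\begin{theorem}[{\cite[Thm.~8.2]{BLS}}]\label{TBLS}
Every measure in the Nevai class for a finite gap set obeys the Nevai condition uniformly on $\sigma(J)$.
\end{theorem}

In the other direction, Szwarc \cite{Szw} showed that $D_n(x)\to0$ can fail at a point of the support, and \cite{BLS} contains regular measures on $[-2,2]$ for which it fails at Lebesgue a.e.\ point of $\pm(1,2)$. Those results leave open the possibility that the exceptional set is always $\rho$-null:

\begin{conjecture}[{\cite[Conj.~1.4]{BLS}}]\label{Conj}
Every compactly supported $\rho$ obeys the Nevai condition $\rho$-almost everywhere.
\end{conjecture}

The condition always holds at pure points. On $\Sigma_\ac$, Lubinsky \cite{Lub} proved a version with convergence in measure. Breuer--Duits \cite{BD} derived the condition at Lebesgue points from sine kernel asymptotics, and Eichinger--Luki\'c--Simanek \cite{ELS} established those asymptotics a.e.\ on $\Sigma_\ac$. So the conjecture is known for the a.c.\ part, as is pointed out by \'Swiderski \cite{Swi}. He also proved locally uniform convergence on open sets where $\rho$ is a.c.\ with a positive continuous weight. Eichinger--Luki\'c--Woracek \cite{ELW} showed that $D_n(x)\to0$ if $\rho$ has a unique tangent measure at $x$ which is not a point mass. These pointwise results all require $\rho$ to have a definite scaling behavior at $x$. To our knowledge, Conjecture~\ref{Conj} has remained open for the singular continuous part.

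We will find the full range of validity of Theorem~\ref{TBLS} and disprove Conjecture~\ref{Conj}. Both questions are governed by the function
\begin{equation}\label{1.5}
I_\Sigma(x)=\int_\Sigma\frac{dt}{\abs{t-x}}\in[0,\infty],
\end{equation}
where $\Sigma$ is a bounded Borel set. We read $1/\cosh^2(\infty)$ as $0$.

\begin{theorem}\label{Tupper}
Suppose \eqref{A} holds and every right limit of $J$ is reflectionless on $\Sigma$. Then, whenever $x_n\to x$ in $\bbR$,
\begin{equation}\label{1.6}
\limsup_{n\to\infty}D_n(x_n)\le\frac1{\cosh^2(\frac14I_\Sigma(x))}.
\end{equation}
\end{theorem}

No smaller function of $I_\Sigma(x)$ can be put on the right; see Example~\ref{Efree}. By a theorem of Remling \cite{Rem}, one may take $\Sigma=\Sigma_\ac$, and so we get

\begin{corollary}\label{Cac}
Every compactly supported $\rho$ obeys the Nevai condition uniformly on each compact subset of $\{x\mid I_{\Sigma_\ac}(x)=\infty\}$. In particular, if $w>0$ a.e.\ on a nondegenerate interval $[\alpha,\beta]$, the condition holds uniformly on $[\alpha,\beta]$.
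\end{corollary}

The endpoints are included, and nothing is assumed about the size or continuity of $w$, or about $\rho_{\mathrm s}$. Our second main result is a converse for every $\Sigma$, at all points at once.

\begin{theorem}\label{Tlower}
Let $\fre$ be compact with $\abs{\fre}>0$, and let $\Sigma\subset\fre$ be a Borel set, possibly empty. There is a regular measure $\rho$, supported in the convex hull of $\fre$ and obeying \eqref{A}, such that $\sigma_\ess(J)=\fre$, $\Sigma_\ac=\Sigma$, and, for every $x\in\fre$,
\begin{equation}\label{1.7}
\frac1{100\cosh^2(\frac14I_\Sigma(x))}\le\limsup_{n\to\infty}D_n(x)\le\frac1{\cosh^2(\frac14I_\Sigma(x))}.
\end{equation}
In particular, the Nevai condition holds at $x\in\fre$ if and only if $I_\Sigma(x)=\infty$.
\end{theorem}

The two extreme choices of $\Sigma$ answer the two questions above. The choice $\Sigma=\fre$ leads to

\begin{theorem}\label{Tclass}
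For a compact set $\fre$ with $\abs{\fre}>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $I_\fre(x)=\infty$ for all $x\in\fre$.
\item[(ii)] Every measure in the Nevai class for $\fre$ obeys the Nevai condition uniformly on $\sigma(J)$.
\item[(iii)] Every measure in the Nevai class for $\fre$ obeys the Nevai condition at each point of $\fre$.
\end{enumerate}
\end{theorem}

Condition (i) holds for finite gap sets and, more generally, for all homogeneous sets, Cantor sets among them. The choice $\Sigma=\emptyset$, $\fre=[-2,2]$ gives

\begin{corollary}\label{Cnowhere}
There is a regular measure with support $[-2,2]$ which obeys \eqref{A} and for which the Nevai condition fails at every $x\in\bbR$. In particular, Conjecture~\ref{Conj} is false.
\end{corollary}

The conjecture is also false for discrete Schr\"odinger operators:

\begin{theorem}\label{TSchr}
There is a bounded Jacobi matrix with $a_n\equiv1$ for which the Nevai condition fails at every $x\in\bbR$.
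\end{theorem}

Several ideas come from earlier work. The link between the Nevai condition and $\ell^2$ solutions of right limits is \cite[Thm.~8.1]{BLS}. The condition $I_\Sigma(x)=\infty$ is due to Poltoratski--Remling \cite{PR}, who proved that it characterizes the points where no measure reflectionless on $\Sigma$ can have an atom. The case $I_\Sigma(x)=\infty$ of Theorem~\ref{Tupper} is close to a combination of those two results, and our proof of the sharp bound uses the device from \cite{PR} of shifting the argument of a Herglotz function on $\Sigma$. The counterexamples rest on the familiar splitting of an eigenvalue by a distant resonant well. We iterate it with nested open sets, in the spirit of Simon's category arguments \cite{Wonder}.

The paper is organized as follows. Section~\ref{s2} collects preliminaries. Section~\ref{s3} proves Theorem~\ref{TSchr}; it is elementary and shows the mechanism of failure in its simplest form. Theorem~\ref{Tupper} is proved in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} bound $D_n$ from below in the gaps of a finite gap set, first off the support and then at pure points. Section~\ref{s7} uses these bounds to prove Theorem~\ref{Tlower}, and Section~\ref{s8} deduces Theorem~\ref{Tclass}. Section~\ref{s9} contains some comments.

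\section{Christoffel Functions and Right Limits}\label{s2}

The Christoffel function is
\[
\lambda_n(x;\rho)=\min\biggl\{\int Q^2\,d\rho\biggm|\deg Q\le n,\ Q(x)=1\biggr\}=\frac1{K_n(x,x)},
\]
the minimum being over real polynomials. Hence
\begin{equation}\label{2.1}
D_n(x;\rho)=1-\frac{\lambda_n(x;\rho)}{\lambda_{n-1}(x;\rho)}.
\end{equation}
We do not normalize our measures. This does not affect $D_n$, $a_n$, or $b_n$, and $\norm{P_n}_{L^2(\rho)}=\rho(\bbR)^{1/2}a_1\cdots a_n$.

As in \cite[Sect.~2]{BLS}, the CD formula gives
\begin{equation}\label{2.2}
\int(t-x)^2\,d\eta_n^{(x)}(t)=a_{n+1}^2\biggl[D_n(x)+\frac{D_{n+1}(x)}{1-D_{n+1}(x)}\biggr].
\end{equation}
So if $D_n\to0$ uniformly on a compact set, the Nevai condition holds uniformly there. Under \eqref{A}, it fails wherever $\limsup D_n(x)>0$. It also fails at every $x\notin\supp\rho$, since $\eta_n^{(x)}$ lives on $\supp\rho$. At a pure point, $\sum_np_n(x)^2<\infty$, so $D_n(x)\to0$.

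We will need a quantitative form of Dombrowski's theorem \cite{Dom} that a measure with an a.c.\ part obeys \eqref{A}. The choice $Q=1$ below recovers that theorem.

\begin{lemma}\label{LDom}
If $d\rho\ge v\,dx$ with $v\ge0$, and $Q\ne0$ is a real polynomial, then for all $n>\deg Q$,
\begin{equation}\label{2.3}
a_n\ge\frac{\bigl(\int\abs{Q}\sqrt v\,dx\bigr)^2}{2\pi\int Q^2\,d\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\sqrt v\,\sgn Q$. Expanding $Q$ in $p_0,\dots,p_{n-1}$ and using the Schwarz inequality,
\[
\biggl(\int Qg\,dx\biggr)^2\le\int Q^2\,d\rho\ \iint K_{n-1}(x,t)g(x)g(t)\,dx\,dt.
\]
By the CD formula, the double integral equals
\[
2a_n\ \mathrm{p.v.}\!\iint\frac{(p_ng)(x)\,(p_{n-1}g)(t)}{x-t}\,dx\,dt.
\]
This is at most $2\pi a_n$, because the kernel $1/(x-t)$ has norm $\pi$ on $L^2(dx)$ and $\norm{p_jg}_{L^2(dx)}\le1$.
\end{proof}

Now let $J^{(r)}$ be a bounded two-sided Jacobi matrix with parameters $a_k^{(r)}>0$ and $b_k^{(r)}$, $k\in\bbZ$. Its eigenvalue equation is
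\begin{equation}\label{2.4}
a_k^{(r)}u_{k+1}+b_k^{(r)}u_k+a_{k-1}^{(r)}u_{k-1}=xu_k.
\end{equation}
Let $J_-$ and $J_+$ be its restrictions to $k\le-1$ and $k\ge1$. Let $\nu_-$ be the spectral measure of $J_-$ for the vector $a_{-1}^{(r)}\delta_{-1}$, and $\nu_+$ that of $J_+$ for $a_0^{(r)}\delta_1$. Then
\begin{equation}\label{2.5}
H(z)\equiv-\frac1{\jap{\delta_0,(J^{(r)}-z)^{-1}\delta_0}}=z-b_0^{(r)}+\int\frac{d(\nu_-+\nu_+)(t)}{t-z}.
\end{equation}
One calls $J^{(r)}$ \emph{reflectionless} on $\Sigma$ if
\begin{equation}\label{2.6}
\Real H(t+i0)=0\quad\text{and}\quad\frac{d\nu_-}{dt}=\frac{d\nu_+}{dt}\qquad\text{for a.e.\ }t\in\Sigma.
\end{equation}
These are the real and imaginary parts of the relation $m_+=-\overline{m_-}$ in \cite{Rem}. The property is shift invariant.

We call $J^{(r)}$ a \emph{right limit} of $J$ if $a_{m_j+k}\to a_k^{(r)}$ and $b_{m_j+k}\to b_k^{(r)}$ for all $k$, along some $m_j\to\infty$. Under \eqref{A}, the right limits form a nonempty shift invariant set which is compact in the product topology, and the closure of the union of their spectra is $\sigma_\ess(J)$ \cite{LS}.

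\begin{theorem}[Remling {\cite[Thm.~1.4]{Rem}}]\label{TRem}
If $J$ is bounded and obeys \eqref{A}, every right limit of $J$ is reflectionless on $\Sigma_\ac$.
\end{theorem}

The next identity converts statements about $\nu_-$ into statements about $D_n$.

\begin{lemma}\label{Lhalf}
Let $x\in\bbR$, and let $\{u_k\}_{k\le0}$ be a real square summable sequence which obeys \eqref{2.4} for $k\le-1$. If $u_0\ne0$, then
\begin{equation}\label{2.7}
\frac1{u_0^2}\sum_{k\le0}u_k^2=1+\int\frac{d\nu_-(t)}{(t-x)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $v=\{u_k\}_{k\le-1}$ obeys $(J_--x)v=-u_0a_{-1}^{(r)}\delta_{-1}$. In the spectral representation of $J_-$ on $L^2(\nu_-)$, this reads $(t-x)\hat v(t)=-u_0$ for $\nu_-$-a.e.\ $t$. So $\nu_-(\{x\})=0$ and $\norm{v}^2=u_0^2\int(t-x)^{-2}\,d\nu_-(t)$.
\end{proof}

\section[A Schr\"odinger Example]{A Schr\"odinger Operator for Which the Nevai Condition Fails Everywhere}\label{s3}

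The idea is this. If the potential ends in an infinite barrier, $p_n(x)$ grows exponentially at all energies below the barrier except the eigenvalues, and so $D_n(x)$ is not small. A distant well tuned to an eigenvalue splits it in two, and each new eigenvector has half its weight in the well. Then $D_n$ is large at the well for these two energies also. After finitely many wells, no energy in a given range is left over.

Let $\calP_\pm$ be the set of half-line Jacobi matrices with $a_n\equiv1$, $b_n=\pm4$ for all large $n$, and $\norm{J}<7$.

\begin{proposition}\label{P3.1}
Given $J\in\calP_+$ and $N$, there is a matrix in $\calP_+$ with the same $b_1,\dots,b_N$ for which every $x\in[-7,0]$ obeys
\begin{equation}\label{3.1}
D_n(x)>\tfrac13\quad\text{for some }n\ge N.
\end{equation}
\end{proposition}

\begin{proof}
For $\zeta\le\frac12$, define $\Lambda=\Lambda(\zeta)>3$ by $\Lambda+\Lambda^{-1}=4-\zeta$. If $x\le0$ is not an eigenvalue of $J$, then $p_n(x)(-\Lambda(x))^{-n}$ has a nonzero limit, so $D_n(x)\to1-\Lambda(x)^{-2}$ and \eqref{3.1} holds. Since $\sigma_\ess(J)=[2,6]$, there are finitely many eigenvalues $y_1<\dots<y_m$ in $(-\infty,0]$. Suppose \eqref{3.1} fails at $y=y_i$. By induction, it is enough to change a single $b_L$, with $L>N$, so as to stay in $\calP_+$ and lower the number of eigenvalues in $(-\infty,0]$ at which \eqref{3.1} fails.

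Pick $\veps\in(0,\frac12)$ so that $y_1-\veps>-7$, the $y_j$ are more than $3\veps$ apart, and $\sigma(J)\cap(0,3\veps]=\emptyset$. For $\abs{\zeta-y}\le\veps$ and $L$ large, let $J_{L,\zeta}$ be $J$ with $b_L=4$ replaced by $4-\Lambda+\Lambda^{-1}$, where $\Lambda=\Lambda(\zeta)$. Let $\varphi$ be the unit vector proportional to $\{(-\Lambda)^{-\abs{n-L}}\}_{n\ge1}$, and let $\psi_j$ be a real unit eigenvector of $J$ for $y_j$. Below, $o(1)$ refers to $L\to\infty$ and is uniform in $\zeta$. By direct computation,
\begin{gather*}
(J_{L,\zeta}-\zeta)\varphi=o(1),\qquad(J_{L,\zeta}-y_j)\psi_j=o(1),\qquad\jap{\varphi,\psi_j}=o(1),\\
\varphi(L)^2=\frac{\Lambda^2-1}{\Lambda^2+1}+o(1)\ge\frac45-o(1).
\end{gather*}
As the perturbation has rank one, $J_{L,\zeta}$ has at most $m+1$ eigenvalues below $3\veps$. So for $L$ large it has exactly $m+1$, and they are $y_1,\dots,y_m,\zeta$ up to $o(1)$. Since also $J_{L,\zeta}\le J$, we have $J_{L,\zeta}\in\calP_+$.

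Exactly two of these eigenvalues, $x_1<x_2$, lie within $2\veps$ of $y$. Their real unit eigenvectors $\chi_1,\chi_2$ span a space which contains $\varphi$ and $\psi_i$ up to $o(1)$. Eigenvalues of half-line Jacobi matrices are simple, so $\jap{\chi_1,\varphi}^2$ is continuous in $\zeta$. It is $1-o(1)$ at $\zeta=y-\veps$ and $o(1)$ at $\zeta=y+\veps$. Choose $\zeta$ so that it equals $\frac12$. Then $\jap{\chi_2,\varphi}^2=\frac12+o(1)$. Since $\psi_i(L)=o(1)$ and $\chi_l(n)$ is proportional to $p_{n-1}(x_l)$, the new matrix has
\[
D_{L-1}(x_l)\ge\chi_l(L)^2=\tfrac12\varphi(L)^2+o(1)\ge\tfrac25-o(1),\qquad l=1,2.
\]
So \eqref{3.1} holds at $x_1$ and $x_2$ when $L$ is large. Finally, $D_n$ is continuous and depends only on $b_1,\dots,b_n$. Hence, if \eqref{3.1} held at $y_j$, it holds at the corresponding eigenvalue of $J_{L,\zeta}$ for $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TSchr}]
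Changing the sign of all $b_n$ turns $D_n(x)$ into $D_n(-x)$, so Proposition~\ref{P3.1} also holds for $\calP_-$ and $[0,7]$. In either case, by compactness, finitely many $n$ suffice in \eqref{3.1}. The conclusion therefore survives any change of the $b_n$ beyond some index.

Next, let $J\in\calP_\pm$ have $b_n=\pm4$ for $n\ge L_0$, and form $\tilde J$ by changing the sign of $b_n$ for $n>L$. Take sequences with $f^2+g^2=1$, $f(n)=0$ for $n\ge L$, $g(n)=0$ for $n\le L_0$, and increments $O(1/L)$. Then $\norm{\tilde J-f\tilde Jf-g\tilde Jg}=O(L^{-2})$, so $\norm{\tilde J}\le\max(\norm{J},6)+O(L^{-2})$. Thus $\tilde J\in\calP_\mp$ for $L$ large.

We may therefore alternate between $\calP_+$ and $\calP_-$, applying the proposition each time with a larger $N$ and freezing enough coefficients to keep all earlier conclusions. The limiting matrix has norm at most $7$, and $\limsup D_n(x)\ge\frac13$ for all $x\in[-7,7]$. Points outside $[-7,7]$ are not in $\supp\rho$.
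\end{proof}

\section{Reflectionless Right Limits}\label{s4}

Theorem~\ref{Tupper} comes from the following inequality.

\begin{theorem}\label{T4.1}
If $J^{(r)}$ is reflectionless on $\Sigma$, then for every $x\in\bbR$,
\begin{equation}\label{4.1}
\int\frac{d\nu_-(t)}{(t-x)^2}\ge\sinh^2\bigl(\tfrac14I_\Sigma(x)\bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Tupper} given Theorem~\ref{T4.1}]
Suppose $D_{n_j}(x_{n_j})\to\theta>0$. Passing to a subsequence, we may assume that $m_j=n_j+1$ defines a right limit $J^{(r)}$ and that
\[
u_k=\lim_{j\to\infty}\frac{p_{n_j+k}(x_{n_j})}{K_{n_j}(x_{n_j},x_{n_j})^{1/2}}
\]
exists for each $k\le0$. Then \eqref{2.4} holds for $k\le-1$, $u_0^2=\theta$, and $\sum_{k\le0}u_k^2\le1$ by Fatou's lemma. By \eqref{2.7} and \eqref{4.1}, $\theta^{-1}\ge\cosh^2(\frac14I_\Sigma(x))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cac}]
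We may suppose $\abs{\Sigma_\ac}>0$. By Lemma~\ref{LDom} and Theorem~\ref{TRem}, Theorem~\ref{Tupper} applies with $\Sigma=\Sigma_\ac$. So $D_n(x_n)\to0$ whenever $x_n\to x$ and $I_{\Sigma_\ac}(x)=\infty$. On a compact set of such $x$, this gives $D_n\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
Take $x=0$ and put $\nu=\nu_-+\nu_+$. Let $S\subset\Sigma\setminus\{0\}$ be a compact set on which $\nu$ is purely a.c. By inner regularity, $I_\Sigma(0)$ is the supremum of $I_S(0)$ over such sets, so it suffices to prove \eqref{4.1} with $S$ in place of $\Sigma$. Define
\[
L(z)=\frac12\int_S\frac{\sgn t}{t-z}\,dt,\qquad L_0=L(0)=\tfrac12I_S(0).
\]
This function is analytic off $S$, real on $\bbR\setminus S$, and zero at infinity.

In the upper half-plane, $\Ima L$ is the Poisson integral of $\frac\pi2\chi_S(t)\sgn t$. The bounded harmonic function $\arg H$ has boundary values in $[0,\pi]$, which equal $\frac\pi2$ a.e.\ on $S$ by \eqref{2.6}. So $\arg H\pm\Ima L$ take values in $[0,\pi]$, and $He^{\pm(L-L_0)}$ are Herglotz functions. The same is true of their average
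\begin{equation}\label{4.2}
\widetilde H(z)=H(z)\cosh(L(z)-L_0)=z\cosh L_0+c+\int\frac{d\tilde\nu(t)}{t-z}.
\end{equation}
Here $c$ is real and $\tilde\nu\ge0$. On the open set $\bbR\setminus S$, the factor $\cosh(L-L_0)$ is real analytic and at least $1$, so $d\tilde\nu=\cosh(L-L_0)\,d\nu\ge d\nu$ there. Subtracting \eqref{4.2} from \eqref{2.5}, we get, for $y>0$,
\begin{equation}\label{4.3}
\begin{aligned}
\frac{\Ima(H-\widetilde H)(iy)}y&=1-\cosh L_0+\int\frac{d(\nu-\tilde\nu)(t)}{t^2+y^2}\\
&\le1-\cosh L_0+\int_S\frac{d\nu(t)}{t^2}.
\end{aligned}
\end{equation}
As $y\downarrow0$, we have $yH(iy)\to i\nu(\{0\})$ and
\[
1-\cosh(L(iy)-L_0)=\tfrac12L'(0)^2y^2+O(y^3).
\]
So the left side of \eqref{4.3} tends to $\frac12L'(0)^2\nu(\{0\})\ge0$. Since $\nu=2\nu_-$ on $S$ by \eqref{2.6},
\[
\int_S\frac{d\nu_-(t)}{t^2}\ge\frac{\cosh L_0-1}2=\sinh^2\bigl(\tfrac14I_S(0)\bigr).\qedhere
\]
\end{proof}

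\begin{example}\label{Efree}
Let $a_n\equiv1$, $b_n\equiv0$, $\Sigma=[-2,2]$, and $x=\Lambda+\Lambda^{-1}$ with $\Lambda>1$. Then $D_n(x)\to1-\Lambda^{-2}$. Also $I_\Sigma(x)=2\log\frac{\Lambda+1}{\Lambda-1}$, so $\tanh(\frac14I_\Sigma(x))=\Lambda^{-1}$. Thus equality holds in \eqref{1.6}, and $I_\Sigma(x)$ takes every value in $(0,\infty)$ as $\Lambda$ varies.
\end{example}

\section{The Gaps of a Generic Finite Gap Set}\label{s5}

Let $E=[\alpha_1,\beta_1]\cup\dots\cup[\alpha_{\ell+1},\beta_{\ell+1}]$, with $\alpha_1<\beta_1<\alpha_2<\dots<\beta_{\ell+1}$. Let $\omega_j$ be the mass which the equilibrium measure of $E$ gives to the $j$th band. We call $E$ \emph{generic} if $1,\omega_1,\dots,\omega_\ell$ are rationally independent.

The isospectral torus $\calT_E$ consists of the two-sided Jacobi matrices with spectrum $E$ which are reflectionless on $E$. It is homeomorphic to $(\bbR/\bbZ)^\ell$ in such a way that the shift becomes translation by $(\omega_1,\dots,\omega_\ell)$; see \cite{SY,CSZ} and \cite[Chs.~5 and~9]{Rice}. By Kronecker's theorem, if $E$ is generic, every orbit in $\calT_E$ is dense.

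We write $\calC(E)$ for the set of measures which are the sum of finitely many point masses and a finite measure $v\,dx$ with $v>0$ a.e.\ on $E$ and $v=0$ off $E$.

\begin{proposition}\label{Pgap}
If $E$ is generic, $\mu\in\calC(E)$, and $x\in\bbR\setminus\supp\mu$, then
\begin{equation}\label{5.1}
\limsup_{n\to\infty}D_n(x;\mu)\ge\tfrac45e^{-I_E(x)/2}.
\end{equation}
\end{proposition}

\begin{proof}
We first choose a point of $\calT_E$ adapted to $x$. Let $x_0$ be a point of $E$ nearest to $x$, and put
\[
L(z)=\frac12\int_E\frac{\sgn(t-x_0)}{t-z}\,dt,\qquad H(z)=(z-x_0)e^{L(z)}.
\]
The boundary values of $\arg(z-x_0)+\Ima L(z)$ are $\frac\pi2$ on $E$, $\pi$ on $(-\infty,x_0)\setminus E$, and $0$ on $(x_0,\infty)\setminus E$. So $H$ is a Herglotz function which is purely imaginary on $E$. It is analytic and nonzero off $E$, and it has at worst inverse square root singularities at the band edges. Hence
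\[
H(z)=z-b+\int\frac{d\nu(t)}{t-z},
\]
with $b$ real and $\nu$ an a.c.\ measure with support $E$. Let $J^{(r)}$ be the two-sided Jacobi matrix with $b_0^{(r)}=b$ and $\nu_-=\nu_+=\frac12\nu$. Then \eqref{2.5} holds, and \eqref{2.6} holds on $E$. Since $\sigma(J_\pm)=E$ and $H\ne0$ off $E$, we have $\sigma(J^{(r)})=E$. Thus $J^{(r)}\in\calT_E$.

For $t\in E\setminus\{x_0\}$, $\sgn(t-x_0)=\sgn(t-x)$, so $L(x)=\frac12I_E(x)$. The parts of $E$ on the two sides of $x$ contribute to $L'(x)$ with opposite signs, so $\abs{L'(x)}\le(2\abs{x-x_0})^{-1}$. Therefore $H'(x)\le\frac32e^{I_E(x)/2}$, and
\begin{equation}\label{5.2}
1+\int\frac{d\nu_-(t)}{(t-x)^2}=\frac{1+H'(x)}2\le\tfrac54e^{I_E(x)/2}.
\end{equation}

Let $J$ be the Jacobi matrix of $\mu$. By Lemma~\ref{LDom} and Theorem~\ref{TRem}, its right limits form a nonempty closed invariant subset of $\calT_E$, which must be all of $\calT_E$. So $J^{(r)}$ is the right limit along some sequence $m_j=n_j+1$.

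The vector $v=(p_0(x),\dots,p_n(x),0,\dots)$ obeys
\[
(J-x)v=a_{n+1}\bigl(p_n(x)\delta_{n+2}-p_{n+1}(x)\delta_{n+1}\bigr).
\]
Since $x\notin\sigma(J)$, the entries of $(J-x)^{-1}$ decay exponentially away from the diagonal (the Combes--Thomas estimate). So, with $R_n=(p_n(x)^2+p_{n+1}(x)^2)^{1/2}$, there are $C,\gamma>0$ such that
\begin{equation}\label{5.3}
\abs{p_{n+k}(x)}\le Ce^{-\gamma\abs{k}}R_n,\qquad-n\le k\le0.
\end{equation}
Along a subsequence, $p_{n_j+k}(x)/R_{n_j}\to u_k$ for each $k\le1$. The limit is square summable, obeys \eqref{2.4} for $k\le0$, and has $u_0^2+u_1^2=1$. If $u_0$ were $0$, then $x\notin\sigma(J_-)$ would force $u_k=0$ for all $k\le0$, and then $u_1=0$. So $u_0\ne0$. By \eqref{5.3} and dominated convergence,
\[
D_{n_j}(x;\mu)\to u_0^2\Big/\sum_{k\le0}u_k^2,
\]
and \eqref{5.1} follows from \eqref{2.7} and \eqref{5.2}.
\end{proof}

We also need a supply of generic sets, and of short sets with large capacity. The openness used in the first lemma is known (see, e.g., Totik \cite{Tot}), but the proof is brief.

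\begin{lemma}\label{Lgeneric}
Any finite gap set can be made generic by increasing $\beta_1,\dots,\beta_\ell$ by arbitrarily small amounts.
\end{lemma}

\begin{proof}
Keep the other endpoints fixed. The map $\beta=(\beta_1,\dots,\beta_\ell)\mapsto(\omega_1,\dots,\omega_\ell)$ is continuous. We show that it is injective. It is then open by invariance of domain, which proves the lemma.

If some bands are enlarged, $\omega_j$ strictly decreases for each unchanged band. Indeed, the old equilibrium measure is the balayage of the new one, and the swept mass charges every band. Now let $\beta\ne\beta'$, labeled so that $S=\{j\mid\beta_j>\beta_j'\}$ is nonempty. Let $\beta''$ be their componentwise maximum and $\omega_S=\sum_{j\in S}\omega_j$. Passing from $\beta'$ to $\beta''$ enlarges exactly the bands in $S$, and $\ell+1\notin S$. Passing from $\beta$ to $\beta''$ changes no band in $S$. Hence $\omega_S(\beta')<\omega_S(\beta'')\le\omega_S(\beta)$.
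\end{proof}

\begin{lemma}\label{Lcap}
If $G$ is a finite gap set and $\veps>0$, there is a compact $A\subset G$ with $\abs{A}<\veps$ and $\ca(A)>\ca(G)-\veps$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ with $\theta\abs{G}<\veps$, and let $A_m=G\cap\bigcup_{j\in\bbZ}[\frac jm,\frac{j+\theta}m]$. Then $\abs{A_m}\to\theta\abs{G}$. The equilibrium density $h$ of $G$ lies in $L^{3/2}$, and $\theta^{-1}\chi_{A_m}h\to h$ weakly in $L^{3/2}$. The kernel $\log\abs{x-t}$ lies in $L^3(G\times G)$, so it defines a compact operator from $L^{3/2}(G)$ to $L^3(G)$. Thus the mass and logarithmic energy of $\theta^{-1}\chi_{A_m}h\,dx$ converge to those of $h\,dx$, and $\ca(A_m)\to\ca(G)$.
\end{proof}

\section{Splitting Pure Points}\label{s6}

Proposition~\ref{Pgap} says nothing about pure points in the gaps. We handle them as in Section~\ref{s3}, by splitting each into two. This time we work directly with the measure, so that its a.c.\ part is untouched.

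From now on, $\Delta$ is a fixed nondegenerate compact interval, and measures on $\Delta$ carry the weak topology. For fixed $n$, the quantities $a_n(\mu)$, $\norm{P_n}_{L^2(\mu)}$, and $D_n(x;\mu)$ are functions of finitely many moments. They are defined and jointly continuous in $(x,\mu)$ near any measure of infinite support.

\begin{lemma}\label{Lsplit}
Let $E$ be generic, $\mu\in\calC(E)$, $y\notin\supp\mu$, and $m>0$. Put $\mu_s=\mu+m\delta_y+m\delta_{y+s}$. There are $n_j\to\infty$ and nonzero $s_j\to0$, of whichever sign we prescribe, such that
\begin{equation}\label{6.1}
D_{n_j}(x;\mu_{s_j})>\tfrac18e^{-I_E(y)/2}\qquad\text{for }x=y\text{ and }x=y+s_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_n'=\lambda_n(y;(t-y)^2d\mu(t))$ and $\theta=\frac79e^{-I_E(y)/2}$. The measure $(t-y)^2d\mu(t)$ lies in $\calC(E)$, and $y$ is not in its support. So $\lambda_n'\to0$, and by Proposition~\ref{Pgap} and \eqref{2.1},
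\begin{equation}\label{6.2}
\lambda_n'\le(1-\theta)\lambda_{n-1}'
\end{equation}
for infinitely many $n$. Let $n\to\infty$ through these values, and define $s=s(n)\to0$, with the prescribed sign, by
\begin{equation}\label{6.3}
ms^2=\lambda_{n-1}'.
\end{equation}

For $i=n,n+1$, define a positive quadratic form on $\bbR^2$ by
\[
q_i(v_1,v_2)=\min\biggl\{\int Q^2\,d\mu\biggm|\deg Q\le i,\ Q(y)=v_1,\ Q(y+s)=v_2\biggr\},
\]
and let $\kappa_i=q_i(1,0)$. Factor out the zero of $Q$ at $y+s$, and note that $(t-y-s)^2=(1+O(s))(t-y)^2$ uniformly on $\supp\mu$. This gives
\[
\kappa_i=s^{-2}\lambda_{i-1}\bigl(y;(t-y-s)^2d\mu(t)\bigr)=(1+O(s))s^{-2}\lambda_{i-1}'.
\]
By \eqref{6.2} and \eqref{6.3},
\begin{equation}\label{6.4}
\kappa_n=m+o(1),\qquad\kappa_{n+1}\le(1-\theta)m+o(1).
\end{equation}

Next, $q_i(1,1)\to0$. To see this, use the trial polynomial $1-(t-y)(t-y-s)R(t)$, where $R$ is a fixed polynomial as close as we like to $(t-y)^{-2}$ on $\supp\mu$. Since $\sqrt{q_i}$ is a norm and $(v_1,v_2)=(v_1-v_2)(1,0)+v_2(1,1)$, it follows that
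\begin{equation}\label{6.5}
q_i(v_1,v_2)=\kappa_i(v_1-v_2)^2+o(1)
\end{equation}
uniformly on bounded subsets of $\bbR^2$. Now
\begin{align*}
\lambda_i(y;\mu_s)&=m+\min_v\,[q_i(1,v)+mv^2],\\
\lambda_i(y+s;\mu_s)&=m+\min_v\,[q_i(v,1)+mv^2].
\end{align*}
The minimizers stay bounded, as one sees by comparing with $v=0$. By \eqref{6.5}, both expressions equal $m+m\kappa_i/(m+\kappa_i)+o(1)$. So for $x=y$ and $x=y+s$, \eqref{2.1} and \eqref{6.4} give
\[
D_{n+1}(x;\mu_s)\ge1-\frac23\cdot\frac{3-2\theta}{2-\theta}-o(1)=\frac\theta{3(2-\theta)}-o(1)\ge\frac\theta6-o(1).
\]
Since $\frac7{54}>\frac18$, this proves \eqref{6.1}.
\end{proof}

\begin{proposition}\label{Psplit}
Let $E\subset\Delta$ be generic, and let $F\subset\Delta\setminus E$ be compact with $I_E\le M$ on $F$. Let $\mu\in\calC(E)$ be supported in $\Delta$, let $\calV$ be an open neighborhood of $\mu$, and let $N,\delta>0$. By moving half of each point mass in $F$ a distance less than $\delta$, one can obtain $\tilde\mu\in\calV$ with the following property:
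\begin{equation}\label{6.6}
\text{for each $x\in F$, there is $n\ge N$ with }D_n(x;\tilde\mu)>\tfrac18e^{-M/2}.
\end{equation}
All measures in some neighborhood of $\tilde\mu$ have this property as well.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lsplit} in turn to the finitely many pure points of $\mu$ in $F$, each time with the rest of the current measure as background. Choose the sign of $s$ so that $y+s\in\Delta$. Take $j$ so large that $n_j\ge N$, $\abs{s_j}<\delta$, the measure stays in $\calV$, and the finitely many inequalities \eqref{6.1} from earlier steps persist. At the end, a point of $F$ is either one of the points in these inequalities or lies outside $\supp\tilde\mu$, where Proposition~\ref{Pgap} applies. This proves \eqref{6.6}. The last assertion follows from joint continuity and the compactness of $F$.
\end{proof}

\section{A Regular Measure With Prescribed A.C.\ Spectrum}\label{s7}

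We now prove Theorem~\ref{Tlower}. Let $\Delta$ be the convex hull of $\fre$, and let $\fre_\delta=\{x\in\Delta\mid\dist(x,\fre)\le\delta\}$.

At stage $k$, our measure will lie in $\calC(E_k)$ for a generic set $E_k$, and Proposition~\ref{Psplit} will make $D_n$ large on a small piece $F_k$ of $\{I_\Sigma<\infty\}$. Part of the weight on $E_k$ is permanent and builds up the a.c.\ part of $\rho$. The rest is turned into point masses at the next stage. Until then, it controls the $a_n$, and this will give regularity and \eqref{A}. We first choose the sets.

\begin{lemma}\label{Lsets}
There are compact sets $\Sigma_k,F_k$, generic finite gap sets $E_k$, and integers $M_k$, $k\ge1$, such that:
\begin{enumerate}
\item[(i)] $\Sigma_1\subset\Sigma_2\subset\dots\subset\Sigma$, $\abs{\Sigma\setminus\bigcup_k\Sigma_k}=0$, and $\Sigma_k\subset E_k\subset\fre_{1/k}$.
\item[(ii)] $F_k\subset\fre\setminus E_k$, and $I_{E_k}\le M_k+1$ on $F_k$.
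\item[(iii)] If $x\in\fre$ and $M$ is an integer with $I_\Sigma(x)\le M$, then there are infinitely many $k$ with $x\in F_k$ and $M_k=M$.
\item[(iv)] $\liminf\ca(E_k)\ge\ca(\fre)$.
\item[(v)] If $\abs{\Sigma}=0$, then $\inf_k\abs{E_k\setminus E_{k-1}}>0$, where $E_0=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $I_\Sigma$ is lower semicontinuous by Fatou's lemma, and it is infinite at each density point of $\Sigma$. So we can take increasing compact sets $\Sigma_k\subset\Sigma\cap\{I_\Sigma=\infty\}$ which exhaust $\Sigma$ up to a null set. Using three density points of $\fre$, choose $b,d>0$ and three compact subsets of $\fre$, at mutual distances at least $3d$, whose measures lie in $[b,d/2]$.

For each integer $m\ge\abs{\Delta}/d$ in turn, list all pairs $(M,W)$, where $M\in\{0,\dots,m\}$ and $W$ is one of $m$ equal closed intervals which cover $\Delta$ without overlap. This gives a sequence $(M_k,W_k)$ with $\abs{W_k}\le d$ and $\abs{W_k}\to0$. The sets
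\[
F_k=\{x\in\fre\cap W_k\mid I_\Sigma(x)\le M_k\}
\]
are compact, are disjoint from $\Sigma_k$, and obey (iii). At most one of our three sets is closer than $d$ to $W_k$. So we can choose $B_k$ among them with $\dist(B_k,W_k)\ge d$ and $B_k\ne B_{k-1}$.

Let $W_k^*$ be the open interval with the same center as $W_k$ and twice the length. Let $G_k$ be the closed $\delta$-neighborhood in $\Delta$ of $\fre\setminus W_k^*$, with $\delta>0$ so small that $G_k\subset\fre_{1/(2k)}$ and $G_k\cap W_k=\emptyset$. This is a finite gap set containing $B_k$. We claim that
\begin{equation}\label{7.1}
\liminf\ca(G_k)\ge\ca(\fre).
\end{equation}
Indeed, any subsequence has a further one along which $W_k$ converges to a point $x_0$. For each $\veps>0$, $G_k$ then eventually contains $\fre\setminus(x_0-\veps,x_0+\veps)$, and the capacity of this set tends to $\ca(\fre)$ as $\veps\downarrow0$.

Pick $d_k>0$ with $2d_k\le\dist(F_k,\Sigma_k\cup G_k)$, and let $\veps_k=\frac12\min(b,d_k)$. By Lemma~\ref{Lcap}, there is a compact $A_k\subset G_k$ with $\abs{A_k}<\veps_k$ and $\ca(A_k)>\ca(G_k)-\frac1k$. Take a closed $\delta'$-neighborhood in $\Delta$ of $\Sigma_k\cup B_k\cup A_k$, and enlarge it to a generic set $E_k$ by Lemma~\ref{Lgeneric}. If both enlargements are small enough, then
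\[
E_k\subset\fre_{1/k},\qquad\dist(E_k,F_k)\ge d_k,\qquad\abs{E_k\setminus(\Sigma_k\cup B_k)}\le\veps_k.
\]
Now (i) is clear, and (iv) follows from \eqref{7.1}. For $x\in F_k$,
\[
I_{E_k}(x)\le I_\Sigma(x)+\frac{\abs{B_k}}d+\frac{\veps_k}{d_k}\le M_k+1,
\]
which is (ii). If $\abs{\Sigma}=0$ and $k\ge2$, then $\abs{B_k\cap E_{k-1}}\le\veps_{k-1}$, so $\abs{E_k\setminus E_{k-1}}\ge b/2$. This is (v).
\end{proof}

Put $\gamma_k=(1-\frac1k)\ca(E_k)$. Put $a_*=\frac17\inf_k\abs{E_k\setminus E_{k-1}}$ if $\abs{\Sigma}=0$, and $a_*=0$ otherwise. We say that an index $n$ is \emph{$k$-good} for a measure $\mu$ if
\begin{equation}\label{7.2}
\norm{P_n(\,\cdot\,;\mu)}_{L^2(\mu)}>\gamma_k^n\quad\text{and}\quad a_n(\mu)>a_*.
\end{equation}
Let $\{\xi_k\}$ run through a countable dense subset of $\fre$, taking each value infinitely often. Let $\calM$ be the space of positive measures on $\Delta$ with mass at most $1$. It is compact and metrizable in the weak topology, and we fix a metric on it.

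\begin{proposition}\label{Pinduct}
There are numbers $c_k>0$, integers $N_1<N_2<\cdots$, open sets $O_k\subset\bbR$ with $\abs{O_k}<2^{-k}$, open sets $\calU_k\subset\calM$ of diameter less than $\frac1k$ with $\overline{\calU_{k+1}}\subset\calU_k$, and measures $\rho_k\in\calU_k$ of the form
\begin{equation}\label{7.3}
\rho_k=\tau_k+c_k\chi_{E_k}\,dx+(\text{finitely many point masses}),\qquad\tau_k=\sum_{j=1}^kc_j\chi_{\Sigma_j}\,dx,
\end{equation}
such that $\rho_{k+1}=\rho_k$ off $\fre_{1/k}$ and every $\mu\in\calU_k$ has these properties:
\begin{enumerate}
\item[(a)] For each $x\in F_k$, there is $n\ge k$ with $D_n(x;\mu)>\frac18e^{-(M_k+1)/2}$.
\item[(b)] $(\mu-\tau_k)(\Delta\setminus O_k)<2^{-k}$.
\item[(c)] $\mu((\xi_k-\frac1k,\xi_k+\frac1k))>0$.
\item[(d)] If $k\ge2$, each $n$ with $N_{k-1}\le n<N_k$ is $(k-1)$-good for $\mu$.
\item[(e)] If $\mu\ge c_k\chi_{E_k}\,dx$, each $n\ge N_k$ is $k$-good for $\mu$.
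\end{enumerate}
\end{proposition}

\begin{proof}
Start with $\rho_0=0$, $c_0=N_0=0$, and $\calU_0=\{\mu\mid\mu(\Delta)<1\}$. Given stage $k-1$, let
\[
\sigma=\rho_{k-1}+c_k\bigl[(\chi_{\Sigma_k}+\chi_{E_k})\,dx+\delta_{\xi_k}\bigr],
\]
with $c_k>0$ so small that $\sigma\in\calU_{k-1}$ and $c_k\abs{\Delta}<2^{-k}$. If $k\ge2$, then by (e) for stage $k-1$,
\begin{equation}\label{7.4}
\text{each $n\ge N_{k-1}$ is $(k-1)$-good for $\sigma$.}
\end{equation}

We next choose $N_k$. The measure $c_k\chi_{E_k}\,dx$ is regular \cite{StT,EqMC}, so the $n$th root of the norm of its $n$th monic orthogonal polynomial tends to $\ca(E_k)>\gamma_k$. These norms increase with the measure. So for $N_k>N_{k-1}$ large, the first inequality in \eqref{7.2} holds for all $n\ge N_k$ and all $\mu\ge c_k\chi_{E_k}\,dx$.

The second inequality in \eqref{7.2} needs attention only if $\abs{\Sigma}=0$. In that case, on $B=E_k\setminus E_{k-1}$, the measure $\sigma$ is $c_k\,dx$ plus finitely many point masses. Let $f$ be the characteristic function of $B$ with those points removed. Then
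\[
\frac{\bigl(\int_{E_k}\abs{f}\sqrt{c_k}\,dx\bigr)^2}{\int f^2\,d\sigma}=\abs{B}>2\pi a_*.
\]
Polynomials are dense in $L^2(\sigma)$, so the strict inequality holds with some polynomial $Q$ in place of $f$. It then also holds with $\sigma$ replaced by any nearby $\mu$. Increase $N_k$ so that $N_k>\deg Q$. By Lemma~\ref{LDom}, (e) holds for all $\mu$ near $\sigma$.

Properties (c) and (d) are open conditions, and they hold for $\sigma$, the latter by \eqref{7.4}. So there is an open neighborhood $\calV$ of $\sigma$, of diameter less than $\frac1k$ and with closure in $\calU_{k-1}$, on which (c), (d), and (e) hold.

Replace the term $c_{k-1}\chi_{E_{k-1}}\,dx$ in $\sigma$ by a finitely supported measure on $E_{k-1}$, so close to it that the result is still in $\calV$. The new measure has the form \eqref{7.3}, and it lies in $\calC(E_k)$ by Lemma~\ref{Lsets}(i). Apply Proposition~\ref{Psplit} to it, with $F=F_k$, $M=M_k+1$, $N=k$, and $\delta=\frac1k$. This gives $\rho_k\in\calV$, again of the form \eqref{7.3}, such that (a) holds near $\rho_k$. If $k\ge2$, all changes made to $\rho_{k-1}$ took place in $\fre_{1/(k-1)}$.

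Finally, let $O_k$ be an open set of measure less than $2^{-k}$ which contains the pure points of $\rho_k$. Then (b) holds for $\rho_k$, since $c_k\abs{\Delta}<2^{-k}$. It is an open condition because $\Delta\setminus O_k$ is closed. Take for $\calU_k$ an open neighborhood of $\rho_k$ inside $\calV$ on which (a) and (b) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlower}]
The $\rho_k$ converge to a measure $\rho$ which lies in every $\calU_k$, and so obeys (a)--(d) for every $k$. By (c), $\fre\subset\supp\rho$. Off $\fre_{1/k}$, $\rho$ equals $\rho_k$ and so has finite support. Hence $\sigma_\ess(J)\subset\fre$.

Since $\rho_j\ge\tau_k$ for $j\ge k$, we have $\rho\ge\tau\equiv\sum_{j}c_j\chi_{\Sigma_j}\,dx$. By (b), $(\rho-\tau)(\Delta\setminus O_k)<2^{-k}$. So for each $j$, the positive measure $\rho-\tau$ is carried by $\bigcup_{k\ge j}O_k$, and it is therefore singular. Thus $\tau$ is the a.c.\ part of $\rho$, and $\Sigma_\ac=\Sigma$.

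By (d), $n$ is $k$-good for $\rho$ whenever $N_k\le n<N_{k+1}$. With Lemma~\ref{Lsets}(iv), this gives
\begin{equation}\label{7.5}
\liminf\,(a_1\cdots a_n)^{1/n}\ge\ca(\fre).
\end{equation}
If $\abs{\Sigma}=0$, it also gives \eqref{A}, since then $a_*>0$. If $\abs{\Sigma}>0$, \eqref{A} follows from Lemma~\ref{LDom}.

The upper bound in \eqref{1.7} now follows from Theorems~\ref{Tupper} and~\ref{TRem}. For the lower bound, let $x\in\fre$ with $I_\Sigma(x)<\infty$, and let $M=\lceil I_\Sigma(x)\rceil$. By (a) and Lemma~\ref{Lsets}(iii),
\[
\limsup_{n\to\infty}D_n(x)\ge\frac{e^{-(M+1)/2}}8\ge\frac{e^{-I_\Sigma(x)/2}}{8e}\ge\frac1{32e\cosh^2(\frac14I_\Sigma(x))},
\]
and $32e<100$.

If some $x\in\fre$ were isolated in $\supp\rho$, we would have $I_\Sigma(x)<\infty$ and $D_n(x)\to0$, contrary to \eqref{1.7}. So $\sigma_\ess(J)=\fre$. Since $\limsup(a_1\cdots a_n)^{1/n}\le\ca(\sigma_\ess(J))$ for every compactly supported measure \cite{StT,EqMC}, \eqref{7.5} shows that $\rho$ is regular.
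\end{proof}

\begin{remark}
For $\fre=[-2,2]$, we have $\supp\rho=[-2,2]$. So the set of real $x$ at which the Nevai condition holds is exactly $\{x\mid I_\Sigma(x)=\infty\}$. With $\Sigma=\emptyset$, this is Corollary~\ref{Cnowhere}.
\end{remark}

\section{The Nevai Class of a General Compact Set}\label{s8}

\begin{proof}[Proof of Theorem~\ref{Tclass}]
\underline{(i) $\Rightarrow$ (ii)}. If $D_n$ does not tend to $0$ uniformly on $\sigma(J)$, there are $\veps>0$, $n_j\to\infty$, and $x_j\to x$ in $\sigma(J)$ with $D_{n_j}(x_j)\ge\veps$. By Theorem~\ref{Tupper} with $\Sigma=\fre$, we have $I_\fre(x)<\infty$, so $x\notin\fre=\sigma_\ess(J)$. Thus $x$ is an isolated pure point, and $x_j=x$ for large $j$. This contradicts $D_n(x)\to0$.

\smallskip
\underline{(ii) $\Rightarrow$ (iii)}. This holds because $\fre\subset\sigma(J)$.

\smallskip
\underline{(iii) $\Rightarrow$ (i)}. Take the measure of Theorem~\ref{Tlower} with $\Sigma=\fre$. By Theorem~\ref{TRem}, it is in the Nevai class for $\fre$, and the Nevai condition fails at each $x\in\fre$ with $I_\fre(x)<\infty$.
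\end{proof}

\begin{example}
Following \cite{PR}, call $\fre$ weakly homogeneous if
\[
\limsup_{h\downarrow0}\,h^{-1}\abs{\fre\cap(x-h,x+h)}>0\qquad\text{for all }x\in\fre.
\]
Then $\int_{\fre\cap(x-h,x+h)}\abs{t-x}^{-1}\,dt$ does not tend to $0$ with $h$, so $I_\fre(x)=\infty$. Theorem~\ref{TBLS} therefore extends to all such sets, and in particular to homogeneous sets.
\end{example}

\begin{example}
For $p>0$, let
\[
\fre=\{0\}\cup\bigcup_{j\ge2}\,[2^{-j},2^{-j}(1+j^{-p})].
\]
Then $I_\fre=\infty$ on $\fre\setminus\{0\}$, while $I_\fre(0)=\sum_{j\ge2}\log(1+j^{-p})$. So the conclusion of Theorem~\ref{TBLS} holds for $\fre$ exactly when $p\le1$. None of these sets is weakly homogeneous.
\end{example}

\section{Some Comments}\label{s9}

Nevai introduced his condition in order to compare Christoffel functions. His argument now gives

\begin{theorem}\label{T9.1}
Let $\rho$ be compactly supported and $I_{\Sigma_\ac}(x)=\infty$. Let $g>0$ be a Borel function, continuous at $x$, with $g$ and $1/g$ bounded. Then $\lambda_n(x;g\rho)/\lambda_n(x;\rho)\to g(x)$.
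\end{theorem}

\begin{proof}
Using the minimizer for $\rho$ as a trial polynomial for $g\rho$ shows that the ratio is at most $\int g\,d\eta_n^{(x)}$. This tends to $g(x)$ by Corollary~\ref{Cac}. The measure $g\rho$ has the same $\Sigma_\ac$, so we may interchange the two measures to get the opposite bound.
\end{proof}

Theorem~\ref{T4.1} also has content at infinity. Multiplying \eqref{4.1} by $x^2$ and letting $x\to\infty$ gives $a_{-1}^{(r)}\ge\frac14\abs{\Sigma}$. Thus $\liminf a_n\ge\frac14\abs{\Sigma_\ac}$ for every bounded Jacobi matrix. For intervals, this lower bound appears in Remling \cite{Rem2}, who also treats compact sets with a constant depending on the set.

The condition $I_{\Sigma_\ac}(x)=\infty$ is necessary if one wants a conclusion for all measures with a given $\Sigma_\ac$, but it is not necessary for an individual measure. The Fibonacci models of \cite[Sect.~8]{BLS} have no a.c.\ spectrum and obey the Nevai condition uniformly on the spectrum.

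Finally, Conjecture~\ref{Conj} is now decided for each spectral type. It is true for the pure point and a.c.\ parts, and false for the singular continuous part. In particular, the measures in Corollary~\ref{Cnowhere} and Theorem~\ref{TSchr} are purely singular continuous. Our constructions split point masses at extremely small scales and give no lower bound on dimension. We do not know whether the conjecture holds for measures which vanish on all sets of Hausdorff dimension zero.

\end{document}
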